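\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cX}{\mathcal X}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Sharp partial regularity for mountain pass solutions]{Sharp partial regularity for mountain pass solutions of an elliptic free boundary problem}
\author{Claude}
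\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how large the singular set can be for the mountain pass solution found by Jerison and Perera in a free boundary problem from plasma confinement. The free boundary is smooth in dimensions $N\le 6$, and in general its singular set has Hausdorff dimension at most $N-7$. This improves the earlier bound $N-3$ and disproves the conjecture that singular points occur in dimension $3$. The new bound is optimal: for every $N\ge7$ and every admissible exponent we construct a smooth bounded domain in which the solution is singular exactly along a sphere of dimension $N-7$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^N$, $N\ge2$, be a smooth bounded domain, and let $p>2$, with $p<2N/(N-2)$ if $N\ge3$. The functional
\[
J(u)=\int_\Omega\Big[\frac12|\nabla u|^2+\chi_{\{u>1\}}-\frac1p(u-1)_+^p\Big]dx,\qquad u\in H^1_0(\Omega),
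\]
models a plasma that occupies the region $\{u>1\}$. Its Euler--Lagrange equation is
\begin{equation}\label{EL}
-\Delta u=(u-1)_+^{p-1}\ \text{ in }\Omega\setminus F(u),\qquad |\nabla u^+|^2-|\nabla u^-|^2=2\ \text{ on }F(u).
\end{equation}
Here $F(u)=\partial\{u>1\}$ is the free boundary, and $\nabla u^\pm$ are the gradients on its two sides.

The functional is discontinuous and unbounded below. Nevertheless, Jerison and Perera \cite[Theorem 1.2]{JP} obtained a Lipschitz continuous mountain pass point of $J$ as a limit of critical points of smoothed functionals. It minimizes $J$ on the Nehari manifold
\[
\M=\Big\{u\in H^1_0(\Omega):\int_\Omega|\nabla (u-1)_+|^2\,dx=\int_\Omega(u-1)_+^p\,dx>0\Big\}.
\]
We call any function obtained in this way a \emph{mountain pass solution}. They proved that $F(u)$ is smooth outside a closed set of dimension at most $N-3$ \cite[Theorem 1.5]{JP}; see \cite{P} for more general nonlinearities. They conjectured that this is best possible, and that in dimension $3$ some mountain pass solution has a singular point.

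Our first theorem shows that the conjecture is false, and lowers the bound to $N-7$. Our second theorem shows that $N-7$ is attained in every dimension $N\ge7$.

The number $7$ comes from minimizers of the functional
\[
E(f;B)=\int_B\Big[\frac12|\nabla f|^2+\chi_{\{f>0\}}\Big]dx
\]
of \cite{AC,ACF}. Weiss \cite{W} showed that the codimension of the singular set of a nonnegative minimizer is at least the first dimension $k^*$ in which there is a singular minimizing cone. Caffarelli, Jerison and Kenig \cite{CJK} proved $k^*\ge4$, Jerison and Savin \cite{JS} proved $k^*\ge5$, and De Silva and Jerison \cite{DJ} proved $k^*\le7$. The equality $k^*=7$ was established recently in \cite{OAI}; see also the survey \cite{FR}. These results do not apply directly to saddle points of $J$. Nor does a singular cone give a singular mountain pass solution, since in our problem there are no boundary data to prescribe, and only the domain can be chosen.

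\begin{definition}
A point of $F(u)$ is \emph{regular} if, near it, $F(u)$ is a $C^\infty$ hypersurface separating the two phases and \eqref{EL} holds classically. The remaining points form the closed set $\Sing(u)$.
\end{definition}

\begin{theorem}\label{thm:reg}
Let $u$ be a mountain pass solution. Then $\Sing(u)$ is empty if $N\le6$, is finite if $N=7$, and has Hausdorff dimension at most $N-7$ if $N\ge 8$.
\end{theorem}

\begin{theorem}\label{thm:sharp}
Let $N\ge7$ and $2<p<2N/(N-2)$. There is a smooth bounded domain $\Omega\subset\R^N$ for which $J|_\M$ has exactly one minimizer $u$, and $\Sing(u)$ is a round sphere of dimension $N-7$ (a pair of points if $N=7$).
\end{theorem}

The minimizer in Theorem \ref{thm:sharp} is necessarily the mountain pass solution. The domain is a ball with many small holes. We make no claim about singular points in convex domains.

Theorem \ref{thm:reg} rests on the following observation. A \emph{global minimizer} is a function that minimizes $E(\cdot\,;B)$ for its own boundary values in every ball $B$.

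\begin{proposition}\label{prop:blow}
Let $u$ be a Lipschitz continuous minimizer of $J|_\M$ and let $x_0\in F(u)$. If $r_j\to0$ and $w_j(x)=(u(x_0+r_jx)-1)/r_j$ converges locally uniformly to $w_\infty$, then $w_\infty$ is a global minimizer.
\end{proposition}

The preprint \cite{OAI} enters only through the value of $k^*$ in Theorem \ref{thm:reg}. With \cite{JS} in its place, the same proof gives the bound $N-5$, which already disproves the conjecture.

Several of our ideas have precedents. That a nonlocal constraint becomes a harmless perturbation at small scales goes back to \cite{AAC}, and Proposition \ref{prop:blow} is in the spirit of the theory of almost minimizers \cite{DT}. The plan of perturbing a strictly minimizing cone, while keeping both its singularity and its minimality, comes from minimal surfaces \cite{CHS,HS,Sm}. Jeong \cite{Je} has recently constructed non-conical solutions of the one-phase problem with an isolated singularity. Lemma \ref{lem:weight} is an analogue of the stability inequalities for area minimizing cones in \cite{DM,Ni}. The replacement of a distributed sink by small holes is suggested by \cite{CM}.

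In Section 2 we prove Proposition \ref{prop:blow} and Theorem \ref{thm:reg}. The rest of the paper proves Theorem \ref{thm:sharp}. In Section 3 we prove a quantitative form of the minimality of the De Silva--Jerison cone. In Section 4 we prescribe a singular plasma region, and make it a solution by distributing sinks outside it. In Section 5 we concentrate the sinks and cut out holes around them, which gives an exact solution in a smooth domain. In Section 6 we show that this solution is the only minimizer on $\M$. For this we split the energy into a one-phase part, which is coercive near the singular set, and a semilinear part, which is coercive elsewhere. The appendix, Section 7, recalls the linear theory of conical points.

\section{Blow-up limits and regularity of the free boundary}

\begin{proof}[Proof of Proposition \ref{prop:blow}]
For $u'\in H_0^1(\Omega)$ with $v'=(u'-1)_+\ne0$, put $a'=\int|\nabla v'|^2$ and $b'=\int v'^p$. The function $\lambda\mapsto J(u'+(\lambda-1)v')$, $\lambda>0$, attains its maximum at a point of $\M$. The maximum equals $J(u')+Q(a',b')$, where
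\[
Q(a,b)=\Big(\frac12-\frac1p\Big)a^{p/(p-2)}b^{-2/(p-2)}-\frac a2+\frac bp .
\]
Both $Q$ and $\nabla Q$ vanish on the diagonal. Let $a=b$ be the values corresponding to $u$. For $(a',b')$ near $(a,b)$ we get
\begin{equation}\label{almost}
J(u)\le J(u')+C(a'-b')^2 .
\end{equation}

Let $h$ be a competitor for $w_\infty$ in $B_\rho$, extended by $w_\infty$. After truncation we may assume that $h$ is bounded. Take $\rho'>\rho$ and a cutoff $\eta\in C_0^\infty(B_{\rho'})$ equal to $1$ on $B_\rho$, and set
\[
h_j=h+(1-\eta)(w_j-w_\infty).
\]
Let $u'(x_0+r_jx)=1+r_jh_j(x)$ for $x\in B_{\rho'}$, and $u'=u$ elsewhere. Then $a'-a=O(r_j^N)$ and $b'-b=O(r_j^{N+p})$. Dividing \eqref{almost} by $r_j^N$ gives
\[
E(w_j;B_{\rho'})\le E(h_j;B_{\rho'})+O(r_j^N+r_j^p).
\]
For large $j$ the gradient of $h_j$ is bounded in $B_{\rho'}\setminus B_\rho$ by a constant independent of $\rho'$. By lower semicontinuity,
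\[
E(w_\infty;B_\rho)\le E(h;B_\rho)+C|B_{\rho'}\setminus B_\rho|.
\]
Now let $\rho'\to\rho$.
\end{proof}

We use three facts about a mountain pass solution $u$, valid for $x_0\in F(u)$ and small $\rho$.
\begin{enumerate}
\item[(a)] $\sup_{B_\rho(x_0)}u\ge1+c\rho$ \cite[Lemma 6.3]{JP}.
\item[(b)] Every blow-up limit at $x_0$ is homogeneous of degree one \cite[Section 8 and Corollary 9.2]{JP}.
\item[(c)] There is $\delta>0$ such that $x_0$ is regular whenever, for some unit vector $e$,
\[
\{(x-x_0)\cdot e>\delta\rho\}\subset\{u>1\}\subset\{(x-x_0)\cdot e>-\delta\rho\}\quad\text{in }B_\rho(x_0).
\]
\end{enumerate}
Fact (c) is the flatness criterion of \cite[Section 8]{JP}. Since $u$ is a Lipschitz viscosity solution \cite[Theorem 1.4]{JP}, the results of \cite{DFS1,DFS2} make the free boundary $C^{2,\alpha}$. In partial hodograph coordinates the right side $(u-1)_+^{p-1}$ is a function of the normal variable alone, so tangential differentiation makes the free boundary $C^\infty$.

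For nonnegative global minimizers, the singular set of the free boundary is empty if $N\le 6$, is locally finite if $N=7$, and has dimension at most $N-7$ in general \cite{OAI}.

\begin{proof}[Proof of Theorem \ref{thm:reg}]
Let $w_j\to w_\infty$ be a blow-up sequence at $x_0$. The limit is a homogeneous global minimizer, and its positive part is nonzero by (a). If its negative part is also nonzero, the Alt--Caffarelli--Friedman functional of $w_\infty$ is a positive constant. Then $w_\infty=\alpha(x\cdot e)_+-\beta(x\cdot e)_-$, by the case of equality in their monotonicity formula \cite{ACF,CS}, and $\Sing(w_\infty)$ is empty. Otherwise $w_\infty$ is a nonnegative global minimizer. In both cases $\Sing(w_\infty)$ obeys the bounds just quoted.

By (a), $w_j\le0$ for large $j$ on any compact subset of the interior of $\{w_\infty\le0\}$. Also $w_j>0$ for large $j$ on any compact subset of $\{w_\infty>0\}$. Hence (a) and (c) imply that
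\begin{equation}\label{usc}
x_j\in\Sing(w_j),\quad x_j\to x\qquad\Longrightarrow\qquad x\in\Sing(w_\infty).
\end{equation}
If $N\le6$, taking $x_j=0$ shows that $x_0$ is regular.

If $N=7$ and singular points accumulate at $x_0$, choose the $r_j$ to be their distances to $x_0$. Then \eqref{usc} gives a singular point of $w_\infty$ on the unit sphere, and hence a singular ray. This is impossible.

Finally, suppose $\mathcal H^d(\Sing(u))>0$ for some $d>N-7$. There are $x_0$ and $r_j\to0$ with $\mathcal H^d_\infty(\Sing(w_j)\cap\overline B_1)\ge c>0$. By \eqref{usc}, every open cover of $\Sing(w_\infty)\cap\overline B_1$ covers these sets for large $j$. So $\mathcal H^d_\infty(\Sing(w_\infty))>0$, a contradiction.
\end{proof}

\section{Strict minimality of the axisymmetric cone}

Write $X=(y,X_7)\in\R^6\times\R$, $r=|X|$ and $X_7=r\sin\varphi$. Let $Y_a$ be the even solution of
\[
Y''-5\tan\varphi\;Y'+a(a+5)Y=0,\qquad Y(0)=c_*>0,
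\]
so that $U_a=r^aY_a(\varphi)$ is harmonic off the axis. The function $Y_1$ has a single zero $\varphi_0$ in $(0,\pi/2)$. Choose $c_*$ so that $Y_1'(\varphi_0)=-\sqrt2$, and put
\[
\Gamma=\{|\varphi|<\varphi_0\},\qquad U=(U_1)_+ .
\]
We alter $Y_a$ near the poles, without changing its sign and smoothly in $a$, so that $U_a$ is smooth in $\R^7\setminus\{0\}$. It remains harmonic in a fixed conical neighborhood of $\overline\Gamma\setminus\{0\}$. Note that $c\le|\nabla U_1|\le C$, that $|U_1|$ is comparable to $\dist(X,\partial\Gamma)$, and that $U_a>0$ for $-5<a<0$.

We use the known fact that $U$ is strictly stable and strictly minimizing, in the following form.

\begin{theorem}[\cite{DJ,DJS}; see also \cite{FTW}]\label{thm:cone}
The function $U$ is a global minimizer, and there is $\gamma\in(0,5/2)$ with $Y_{-\gamma}'(\varphi_0)=5\tan\varphi_0\,Y_{-\gamma}(\varphi_0)$. There are global minimizers $U^-\le U\le U^+$ such that $\lambda U^\pm(\cdot/\lambda)\to U$ as $\lambda\to0$ and, for some $c>0$ and all large $r$,
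\[
U^+\ge(U_1+cr^{-\gamma})_+,\qquad U^-\le(U_1-cr^{-\gamma})_+ .
\]
\end{theorem}

The functions $U^\pm$ are those of \cite[Theorem 1.1]{DJS}. It is shown there that $U^\pm-U$, and the displacement of the free boundary, are asymptotic to nonzero multiples of either $U_{-\gamma}$ or $U_{\gamma-5}$. The second alternative is excluded by the barriers with which minimality is proved in \cite{DJ}, and again in \cite[Section 4]{FTW}. These are a strict subsolution and a strict supersolution whose dilates sweep out the two sides of $U$. Near infinity they have the form $(U_1\mp cU_a)_+$ with $\gamma-5<a<-\gamma$. A minimizer approaching $U$ at the rate $r^{\gamma-5}$ would, by sliding, lie between all these dilates, and so would equal $U$.

Put $Z=U_{-5/2}$. Since $a(a+5)$ is least at $a=-5/2$, Sturm comparison gives
\begin{equation}\label{strict}
Y_{-5/2}'(\varphi_0)>5\tan\varphi_0\,Y_{-5/2}(\varphi_0).
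\end{equation}

\begin{lemma}\label{lem:weight}
There is $\delta>0$ such that, for every ball $B\subset\R^7$ centered at $0$ and every $f\ge0$ with $f-U\in H^1_0(B)$,
\[
E(f;B)-E(U;B)\ge\delta\int_B\big|\chi_{\{f>0\}}-\chi_\Gamma\big|\frac{|U_1|}r\,dX .
\]
\end{lemma}

\begin{proof}
By scaling, it suffices to show that for small $\delta$ the function $U$ minimizes
\[
\int_{B_1}\Big[\frac12|\nabla f|^2+\Big(1+\delta\frac{U_1}r\Big)\chi_{\{f>0\}}\Big]
\]
for its boundary values. Let $f_\delta\ge0$ be a minimizer, extended by $U$. By \cite{AC,CS} it is uniformly H\"older continuous, subharmonic and nondegenerate in $B_1$. Away from $0$ it satisfies $|\nabla f_\delta|^2=2(1+\delta U_1/r)$ on its free boundary in the viscosity sense. Subharmonicity and nondegeneracy also hold in balls that cross $\partial B_1$ and miss $\Gamma$, because their proofs use only smaller competitors. Since $U$ is the only minimizer of $E$ with its boundary values \cite[Section 2]{DJS}, $f_\delta\to U$ uniformly as $\delta\to0$.

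Fix a small $\eps>0$ and define
\[
b^\pm_\rho=(U_1\pm\eps\rho^{7/2}Z)_+\quad\text{on }\{r\ge\rho\}.
\]
These functions are harmonic where positive. On $\partial\Gamma$, with outer normal $n$, we have $\partial_n^2U_1=-5\sqrt2\tan\varphi_0/r$. So \eqref{strict} and a Taylor expansion give, on the free boundary of $b_\rho^\pm$,
\[
\pm\big(2-|\nabla b^\pm_\rho|^2\big)\ge c\eps(\rho/r)^{7/2},\qquad |U_1|/r\le C\eps(\rho/r)^{7/2}.
\]
For small $\delta$, therefore, $b_\rho^+$ is a strict supersolution and $b_\rho^-$ is a strict subsolution, for every $\rho$. Let $\rho_\delta$ be the infimum of the numbers $\rho_0$ such that
\begin{equation}\label{trap}
b^-_\rho\le f_\delta\le b^+_\rho\quad\text{on }\{\rho\le r\le1\}
\end{equation}
for all $\rho\in[\rho_0,1]$. Uniform convergence and nondegeneracy give $\rho_\delta\to0$. If $\rho_\delta=0$ then $f_\delta=U$, as desired.

Suppose $\rho_\delta>0$ along a sequence $\delta\to0$. A subsequence of $f_\delta(\rho_\delta\,\cdot)/\rho_\delta$ converges to a global minimizer $f$ with $b_1^-\le f\le b_1^+$ for $r\ge1$. As $\gamma<5/2$, for each $\lambda>0$ we have
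\[
\lambda U^-(\cdot/\lambda)\le f\le\lambda U^+(\cdot/\lambda)
\]
near infinity. Minimizers that are ordered near the boundary of a ball are ordered inside it \cite[Section 2]{DJS}, so these inequalities hold everywhere. Thus $f=U$. Using nondegeneracy again, for small $\delta$ the function $f_\delta$ lies between $b^\pm_{\rho_\delta/4}$ on $\{\rho_\delta/4\le r\le2\rho_\delta\}$.

Now decrease $\rho$ from $\rho_\delta$ to $\rho_\delta/2$, and look for a first contact between $f_\delta$ and $b_\rho^\pm$ in $\{2\rho_\delta\le r\le1\}$. There is none on the inner sphere. There is none in the interior, by the strong maximum principle and the strictness of the barriers. On $\partial B_1$ the only possible contact is a point $X_0$ of the free boundary of $b_\rho^+$ lying in $\overline{\{f_\delta>0\}}$. Near $X_0$ the subharmonic function $f_\delta$ vanishes outside a wedge of opening less than $\pi$. Hence $f_\delta=o(|X-X_0|)$, contrary to nondegeneracy. So \eqref{trap} holds down to $\rho=\rho_\delta/2$, contradicting the definition of $\rho_\delta$.
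\end{proof}

We need a version that survives perturbation and applies in $\R^N$, $N\ge 7$. From now on write $x=(y,z)\in\R^6\times\R^{N-6}$ and
\[
\Sigma=\{y=0,\ |z|=\tfrac12\},\qquad X=(y,|z|-\tfrac12),\qquad r=|X|=\dist(x,\Sigma).
\]
\emph{Invariant} means invariant under $O(6)\times O(N-6)$. Near $\Sigma$, invariant functions are functions of $X$, and $\Delta=\Delta_X+(N-7)|z|^{-1}\partial_{X_7}$ on them. For functions $\Xi$ and $f\ge0$ define
\[
\cX(f)=\frac12\int_{\{f>0\}}|\nabla(f-\Xi)|^2+\int\big(\chi_{\{f>0\}}-\chi_{\{\Xi>0\}}\big)\Big(1-\frac12|\nabla\Xi|^2\Big)-\int_{\{\Xi<0\}}f\,\Delta\Xi .
\]
For compactly supported perturbations $f$ of $\Xi_+$, expanding the square and integrating by parts gives
\begin{equation}\label{excess}
E(f)-E(\Xi_+)=\cX(f)-\int_{\{\Xi>0\}}(f-\Xi)\,\Delta\Xi .
\end{equation}
Let $\cD(f)=\cD_1+\cD_2+\cD_3+\cD_4$, where
\begin{align*}
\cD_1&=\int_{\{f>0\}}|\nabla(f-\Xi)|^2,&\cD_2&=\int\big|\chi_{\{f>0\}}-\chi_{\{\Xi>0\}}\big|\frac{|\Xi|}r,\\
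\cD_3&=\int_{\{\Xi<0\}}\frac fr,&\cD_4&=\int\frac{(f-\Xi_+)^2}{r^2}.
\end{align*}

\begin{proposition}\label{prop:robust}
There are $\eps_0,\delta_0\in(0,1/2)$, depending only on $N$, with the following property. Let $r_0\le\eps_0$. Let $\Xi$ be invariant and locally $C^{1,1}$ in $\{0<r<r_0\}$, with $|\nabla\Xi|^2=2$ on $\{\Xi=0\}$ and
\begin{equation}\label{close}
r^{j-1}|\nabla_X^j(\Xi-U_1)|\le\eps_0,\qquad j=0,1,2 .
\end{equation}
Then $\cX(f)\ge\delta_0\cD(f)$ for every $f\ge0$ in $H^1$, invariant or not, such that $f=\Xi_+$ for $r\ge3r_0/4$.
\end{proposition}

\begin{proof}
First take $\Xi=U_1$ on $\R^7$. By \eqref{excess} and Lemma \ref{lem:weight}, $\cX\ge\delta\cD_2$. Since $|1-\frac12|\nabla U_1|^2|\le C|U_1|/r$ and $|\Delta U_1|\le C/r$, we also have
\[
\cD_1\le 2\cX+C\cD_2+C\cD_3 .
\]
Let $T=r^{-1}|U_1|(MX/r-\nabla U_1)$ outside $\Gamma$. For large $M$ we have $\divg T\ge c/r$ there, and $T=0$ on $\partial\Gamma$. Integrating by parts,
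\[
c\cD_3\le-\int_{\R^7\setminus\Gamma}T\cdot\nabla f\le C(\cD_1\cD_2)^{1/2}+C\cD_2 .
\]
By homogeneity,
\[
\partial_r(f-U)=\chi_{\{f>0\}}\partial_r(f-U_1)+(\chi_{\{f>0\}}-\chi_\Gamma)U_1/r,
\]
so Hardy's inequality gives $\cD_4\le C(\cD_1+\cD_2)$. Together these estimates give $\cD\le C\cX$.

In general, work on each slice $z/|z|=\text{const}$. The derivatives of $f$ transverse to the slice contribute the same nonnegative quantity to $2\cX$ and to $\cD$, so we may drop them. Since $|\nabla U_1|\ge c$, we can solve $\Xi(\Phi(X))=U_1(X)$ in the form $\Phi(X)=X+\mu(X)\nabla U_1(X)$, with $|D\Phi-I|\le C\eps_0$. The difference $|\nabla\Xi|^2\circ\Phi-|\nabla U_1|^2$ vanishes on $\partial\Gamma$ and has gradient $O(\eps_0/r)$. Hence it is $O(\eps_0|U_1|/r)$. Also $(\Delta\Xi)\circ\Phi-\Delta_XU_1=O(\eps_0/r)$, and the volume element is constant up to a factor $1+O(\eps_0)$. So replacing $(\Xi,f)$ by $(U_1,f\circ\Phi)$ changes each term of $\cX$ and of $\cD$ by at most $C\eps_0\cD$. The first case completes the proof.
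\end{proof}

\section{A singular solution with distributed sinks}

For $\tau>0$ and $\kappa=\tau^p$, the substitution $w(x)=\tau\big(u(\tau^{(p-2)/2}x)-1\big)$ turns $J$ into a constant multiple of
\[
\cJ(w)=\int_\Omega\Big[\frac12|\nabla w|^2+\kappa\chi_{\{w>0\}}-\frac1pw_+^p\Big]dx,\qquad w=-\tau\ \text{ on }\partial\Omega,
\]
on a dilate of the original domain. It suffices to prove Theorem \ref{thm:sharp} for $\cJ$, for one value of $\tau$.

There are three small parameters, chosen in the order $\sigma$, $R$, $t$. Constants $C,c$ depend only on $N$ and $p$. Constants $C_R,c_R$ may depend also on $\sigma$ and $R$, but not on $t$. We write $f=O^*(r^a)$ if $|\nabla^kf|\le C_kr^{a-k}$ for all $k$, with tangential derivatives when $f$ is defined on a hypersurface.

Let $V$ be the positive solution of $-\Delta V=V^{p-1}$ in $B_1$ with zero boundary values, extended by zero. It is unique \cite{GNN} and nondegenerate \cite{DGP}, and it minimizes the Sobolev quotient. Two consequences follow by compactness. First, for small $R$ and all $\phi\in H^1_0(B_{1+R})$,
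\begin{equation}\label{LE}
\int|\nabla\phi|^2-(p-1)\int V^{p-2}\phi^2+C_0\Big(\int V^{p-1}\phi\Big)^2\ge c_0\int|\nabla\phi|^2 .
\end{equation}
Second, nonnegative functions $v\in H^1_0(B_{1+R})$ satisfying
\begin{equation}\label{conv}
0<\int|\nabla v|^2=\int v^p\le\int V^p+o(1)
\end{equation}
converge to $V$ in $H^1$ as $R\to0$.

Define
\[
P=tU_1+U_{1+\sigma},\qquad\Lambda=t+r^\sigma .
\]
Since $Y_{1+\sigma}-Y_1=O(\sigma)$, we have, uniformly in $t$ and $\sigma$,
\begin{equation}\label{P}
P/\Lambda=U_1+\sigma O^*(r),\qquad|\nabla P|=\sqrt2\,\Lambda+\sigma O^*(r^\sigma)\ \text{ on }\{P=0\}.
\end{equation}
Thus $P$ is close to a multiple of $U_1$ at every scale, and the multiple increases slowly with the scale.

Close off the two horns of $\{P\le0\}$ by smooth caps. This gives a compact invariant set $\mathcal C_t\subset\{r\le R\}$ that agrees with $\{P\le0\}$ in $\{r\le R/2\}$. We choose it so that, away from $\Sigma$, its boundary is smooth and depends smoothly on $t\in[0,1]$, and so that $B_1\setminus\mathcal C_t$ is connected. Put
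\[
A=B_1\setminus\mathcal C_t,\qquad F=\partial A,\qquad s=\dist(\cdot,F),
\]
and let $n$ be the outer normal of $A$. Let $D$ be $B_{1+R}$ with the closed tubes $\{|X\pm\frac R4e_7|\le\frac R{20}\}\subset\mathcal C_t$ removed, and let $G=D\setminus\overline A$.

Let $v>0$ be a solution of $-\Delta v=v^{p-1}$ of least energy among the invariant functions in $H^1_0(A)$. Since $\Sigma$ has zero capacity, \eqref{conv} holds, and $v\to V$ as $R\to0$, uniformly in $t$. Moser iteration gives $v\le C$.

For small $R$, the operator $\Delta+(p-1)v^{p-2}$ has no kernel in $H^1_0(A)$. Indeed, testing with $v$ shows that an element of the kernel is orthogonal to $v^{p-1}$, and then \eqref{LE} shows that it vanishes.

By Harnack's inequality and Hopf's lemma, $v$ is comparable to $s$ outside any fixed neighborhood of $\Sigma$, uniformly in $t$. Let $\alpha\in(0,1)$ be the absolute constant of the appendix, and assume $3\sigma<\alpha$.

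\begin{lemma}\label{lem:v}
There are $m\in[c_R,C_R]$ and $r_0=r_0(\sigma,R)<\min(\sigma,R/20)$ such that, for $r\le2r_0$,
\begin{equation}\label{vexp}
|\nabla^j(v-mP)|\le C_Rr^{1+\alpha-j}\le\sigma m\,r^{1+\sigma-j}\quad\text{in }A,\qquad j\le3,
\end{equation}
and
\begin{equation}\label{gradv}
|\nabla v|=\sqrt2\,m\big(t+(1+e)r^\sigma\big)\quad\text{on }F,\qquad|e|+r|\nabla e|\le C\sigma .
\end{equation}
Moreover, $|\nabla v|$ is smooth on $F\setminus\Sigma$, and $e=O^*(1)$.
\end{lemma}

\begin{proof}
The function $\tilde v=(2|z|)^{(N-7)/2}v$ solves $\Delta_X\tilde v=k\tilde v$ near $\Sigma$, with $k$ bounded. Let $\chi$ be a cutoff supported in $\{r<R/2\}$ and equal to $1$ for $r<R/4$. Then $\Delta_X(\chi\tilde v)$ has compact support and is bounded by $C_R$ in $\{P>0\}\subset\R^7$.

By \eqref{P}, a change of latitude maps $\{P>0\}$ onto $\Gamma$ and perturbs $\Delta_X$ by an operator of norm $O(\sigma)$ in the weighted spaces $K^2_a$ of the appendix. On $\Gamma$, the Dirichlet Laplacian is invertible on $K^2_{1+\alpha}$. On $K^2_{-1}+K^2_{1+\alpha}$ it is surjective with a one-dimensional kernel. Both properties therefore hold on $\{P>0\}$, uniformly in $t$, and there the kernel is spanned by $P$. Hence, for some $m$, the function $\chi\tilde v-mP$ has norm at most $C_R$ in $K^2_{1+\alpha}$. This gives $|v-mP|\le C_Rr^{1+\alpha}$ and $|m|\le C_R$.

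The function $b=r^\sigma(U_{1+2\sigma})_+$ is supported in $\overline{\{P>0\}}$, because the first zero of $Y_a$ decreases with $a$. It satisfies $\Delta_Xb\ge7\sigma r^{-2}b$. Comparison near the origin gives $\tilde v\ge c_Rb$. Since $3\sigma<\alpha$, evaluation at a point with $X_7=0$ and $r$ small but fixed gives $m\ge c_R$.

Schauder estimates on dyadic annuli give the first inequality in \eqref{vexp}, and the second holds for small $r_0$. These estimates can be iterated in directions tangent to $F$, although $v^{p-1}$ is not smooth. Indeed, a tangential derivative of $v^{p-1}$ is $v^{p-1}$ times a polynomial in quotients $Tv/v$, with $T$ a tangential differential operator. Such a quotient is H\"older continuous when $Tv$ has a H\"older continuous gradient. The remaining assertions now follow from \eqref{P}.
\end{proof}

Set
\[
\kappa=m^2t^2,\qquad\tau=\kappa^{1/p},\qquad g=(|\nabla v|^2-2\kappa)^{1/2}\ \text{ on }F .
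\]
For small $t$, \eqref{gradv} gives $g\ge c_Rr^\sigma$ on all of $F$. For fixed $t$, the function $g$ is comparable to $r^{\sigma/2}$ and is $O^*(r^{\sigma/2})$.

Let $H$ be the harmonic function in $G$ equal to $0$ on $F$ and to $1$ on $\partial D$. By Hopf's lemma, $H\ge c_Rs$ for $r\ge r_0/4$.

\begin{lemma}\label{lem:W}
For small $t$ there is an invariant function $W_0=O^*(r^{1+\sigma/2})$, smooth in $\overline G\setminus\Sigma$, with the following properties.
\begin{enumerate}
\item[(a)] $W_0=0$ and $\partial_nW_0=g$ on $F$, and $W_0$ equals a constant $\tau_1>\tau$ on $\partial D$.
\item[(b)] The function $\nu_0=-\Delta W_0$ is nonnegative, vanishes on $F$, and is positive somewhere in each component of $G$.
\item[(c)] $W_0<\tau/2$ on $\supp\nu_0$, and $\tau$ is a regular value of $W_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a small $c_1>0$ and put $\rho_a=r^a(|X_7|-c_1r)$. In $G$, near $\Sigma$, this function is comparable to $r^{1+a}$, and
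\[
\Delta_X\rho_a\le\big(a(a+7)-6c_1\big)r^{a-1}.
\]
So it is superharmonic near $\Sigma$ for $0<a\le a_0$, with $a_0$ absolute. We assume $\sigma<a_0$. Comparison gives $H=O^*(r^{1+a_0})$, uniformly in $t$. Hence $g_1=g-\tau\partial_nH\ge g/2$ for small $t$. In the rest of this proof, constants may depend on $t$.

Compose $\rho_{\sigma/2}$ with a smooth concave function that is the identity near $0$ and constant beyond a small level, and extend by that constant. We get a superharmonic function $\rho$ on $G$, comparable to $r^{1+\sigma/2}$ and constant outside a small neighborhood of $\Sigma$. In a layer $\{s<cr\}$ put $\hat W=g_1s+g_2s^2$, where $g_1$ and $g_2$ are constant along normals and $g_2$ is chosen so that $\Delta\hat W=0$ on $F$. Then $|\Delta\hat W|\le C\rho s/r^3$.

Let $\Pi(0)=0$, $\Pi'(T)=\exp(-T^2/(1-T^2))$ for $0\le T<1$, and $\Pi'(T)=0$ for $T\ge1$. This function is concave, and $-\Pi''\ge2T\Pi'$. For small $\lambda>0$ define
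\[
W_1=\lambda\rho\,\Pi(T),\qquad T=\hat W/(\lambda\rho),
\]
and extend $W_1$ by $\lambda\Pi(1)\rho$ beyond the layer. Then
\[
\Delta W_1=\lambda\rho\,\Pi''|\nabla T|^2+\Pi'\Delta\hat W+\lambda(\Pi-T\Pi')\Delta\rho .
\]
Where $T<1$, the quantity $s$ is comparable to $\lambda rT$, and $|\nabla T|$ is comparable to $1/(\lambda r)$. So the first two terms add up to at most $\Pi'T\rho r^{-2}(C\lambda-c/\lambda)$, which is negative for $0<T<1$. The last term is nonpositive. All three vanish on $F$.

Take $W_0=\tau H+W_1$. For small $\lambda$, the function $W_1$ is as small as we please, and it is a positive constant on $\{H\ge1/4\}$. So $\{W_0=\tau\}$ is a level set of $H$ close to $\partial D$, where $\nabla H\ne0$. This proves (a)--(c).
\end{proof}

\section{Exact solutions in smooth domains}

In this section $\sigma$, $R$ and $t$ are fixed, and constants may depend on them. Choose $0<\beta<\sigma/2$ so that $1+\beta$ is not an exponent of the Robin problem $\Delta h=0$, $\partial_nh+(\divg n)h=0$ on $\Gamma$. With the notation of the appendix, let
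\[
\cB_1=K^{3-1/q}_{1+\beta}(F),\qquad\cB_2=K^1_{\beta-1}(G),\qquad\cB_3=K^{2-1/q}_\beta(F).
\]
For $\zeta\in\cB_1$, extend $\zeta n$ to an equivariant vector field of class $K^3_{1+\beta}$ that vanishes near $\partial D$ and depends linearly and boundedly on $\zeta$. Let $\Phi_\zeta$ be the identity plus this field. For small $\zeta$ it is a diffeomorphism fixing $\Sigma$. Denote the images of $A,F,G$ by $A_\zeta,F_\zeta,G_\zeta$.

Let $\mathcal V$ be the sum of $\R v$ and the space of functions in $K^3_{1+\beta}(A)$ that vanish on $F$. By the appendix, $\Delta+(p-1)v^{p-2}$ is an isomorphism from $\mathcal V$ onto $K^1_{\beta-1}(A)$. The map $h\mapsto h^{p-1}=v^{p-1}(h/v)^{p-1}$ is smooth between these spaces near $h=v$.

The implicit function theorem therefore gives a positive solution $v_\zeta$ of $-\Delta v_\zeta=v_\zeta^{p-1}$ in $A_\zeta$, with $v_\zeta\circ\Phi_\zeta\in\mathcal V$ depending smoothly on $\zeta$. Let $2\kappa_\zeta$ be the limit of $|\nabla v_\zeta|^2$ at $\Sigma$ along $F_\zeta$.

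For $\nu\in\cB_2$, let $W_{\zeta,\nu}$ solve $-\Delta W=\nu\circ\Phi_\zeta^{-1}$ in $G_\zeta$, with $W=0$ on $F_\zeta$ and $W=\tau_1$ on $\partial D$. Then $W_{\zeta,\nu}\circ\Phi_\zeta\in K^3_{1+\beta}(G)$. The map
\[
\Psi(\zeta,\nu)=\big(|\nabla v_\zeta|^2-|\nabla W_{\zeta,\nu}|^2\big)\circ\Phi_\zeta\big|_F-2\kappa_\zeta
\]
is smooth from a neighborhood of $(0,\nu_0)$ in $\cB_1\times\cB_2$ to $\cB_3$, and $\Psi(0,\nu_0)=0$.

\begin{lemma}\label{lem:onto}
There are invariant functions $f_1,\dots,f_k\in C_0^\infty(\{\nu_0>0\})$ such that the map $(\zeta,a)\mapsto\Psi(\zeta,\nu_0+\sum a_if_i)$ has surjective derivative at $(0,0)$.
\end{lemma}

\begin{proof}
We show that $D_\zeta\Psi$ has closed range of finite codimension, and that $D_\nu\Psi$ maps the invariant functions in $C_0^\infty(\{\nu_0>0\})$ onto a dense subspace.

The shape derivatives $\dot v$ and $\dot W$ equal $|\nabla v|\zeta$ and $-g\zeta$ on $F$. Since $\Delta v=\Delta W_0=0$ on $F$, the variation of $\frac12(|\nabla v|^2-|\nabla W|^2)$ is
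\[
-|\nabla v|\,\partial_n\dot v-g\,\partial_n\dot W-2\kappa(\divg n)\zeta .
\]
Let $\cN_+$ and $\cN_-$ be the Dirichlet-to-Neumann maps of $\Delta$ on $A$ and on $G$, the latter with zero data on $\partial D$. Up to an operator of rank one, which accounts for the limit at $\Sigma$,
\[
-\tfrac12D_\zeta\Psi=L_++L_-+L_0,\qquad L_+=|\nabla v|\,\cN_+|\nabla v|+2\kappa\divg n,\qquad L_-=g\,\cN_-\,g .
\]
The remainder $L_0$ comes from the term $(p-1)v^{p-2}\dot v$ in the equation for $\dot v$, and from the transport of $\nu_0$ in the equation for $\dot W$. Both sources have two tangential derivatives in $L^q$, and both contribute an extra power of $r$. So $L_0$ maps into $K^{3-1/q}_{\beta'}(F)$ for some $\beta'>\beta$, and is compact. The commutators of $\cN_\pm$ with cutoffs that are constant near $\Sigma$ are compact for the same reason.

The equation $L_+\zeta=f$ is a Robin problem in $A$ for the harmonic extension of $|\nabla v|\zeta$. Its model at $\Sigma$ is the Robin problem used to choose $\beta$, so $L_+$ is Fredholm. Let $\chi$ be a cutoff equal to $1$ near $\Sigma$ with small support. Since $g\to0$ at $\Sigma$, the operator $\chi L_-$ has small norm, and $L_++\chi L_-$ is Fredholm too. On $F\setminus\Sigma$, the operator $L_++L_-$ is an elliptic pseudodifferential operator with principal symbol $(|\nabla v|^2+g^2)|\xi|$. Patching the two parametrices gives a right inverse of $D_\zeta\Psi$ modulo compact operators. This proves the first claim.

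Next, $D_\nu\Psi\,f=-2g\,\partial_n\mathsf Gf$, where $\mathsf G$ is the Green operator of $G$. Let $\ell\in\cB_3^*$ annihilate the functions in question. Writing $\bar f$ for the group average of $f$, consider the distribution $f\mapsto\ell(g\,\partial_n\mathsf G\bar f)$ on $G$. It vanishes on $\Delta C_0^\infty(G)$, so it is a harmonic function. It is zero on $\{\nu_0>0\}$, and hence on all of $G$ by Lemma \ref{lem:W}(b).

Given an invariant $h_0\in C_0^\infty(F\setminus\Sigma)$, choose a smooth invariant $h$, supported near $\supp h_0$, with $h=0$, $\partial_nh=h_0$ and $\Delta h=0$ on $F$. Then $\Delta h$ is a limit in $\cB_2$ of functions in $C_0^\infty(G)$, so $\ell(gh_0)=0$. Since $g$ is smooth and positive on $F\setminus\Sigma$, the functions $gh_0$ are dense. Thus $\ell=0$.
\end{proof}

\begin{proposition}\label{prop:exact}
There are arbitrarily small $\zeta$, a smooth domain $\Omega$ with $\overline{A_\zeta}\subset\Omega\subset D$, and a harmonic function $W$ in $\Omega\setminus\overline{A_\zeta}$, such that
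\[
W=0\ \text{ and }\ |\nabla v_\zeta|^2-|\nabla W|^2=2\kappa_\zeta\ \text{ on }F_\zeta,\qquad W=\kappa_\zeta^{1/p}\ \text{ on }\partial\Omega .
\]
The function $|\nabla W|\circ\Phi_\zeta$ is arbitrarily close to $g$ in $\cB_3$. Moreover, $W>0$, and $W\ge c_R\tau\dist(\cdot,F_\zeta)$ for $r\ge r_0/4$.
\end{proposition}

\begin{proof}
We use the following form of the implicit function theorem. If a $C^1$ map has a zero at which its derivative is surjective, then every map $C^1$-close to it has a nearby zero with the same property.

Since $\nu_0$ vanishes on $F$ and is $O^*(r^{\sigma/2-1})$, it is a limit in $\cB_2$ of functions $\chi\nu_0$. Here the $\chi\in C_0^\infty(G)$ are invariant, $0\le\chi\le1$, and $\chi=1$ on the supports of the $f_i$. For a suitable $\chi$, Lemma \ref{lem:onto} gives a small zero $(\zeta^1,a^1)$ of $\Psi(\zeta,\chi\nu_0+\sum a_if_i)$ with surjective derivative. For $(\zeta,a)$ near this zero, the source
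\[
\mu=\Big(\chi\nu_0+\sum a_if_i\Big)\circ\Phi_\zeta^{-1}
\]
is nonnegative and is supported in a fixed compact subset $S$ of $G_\zeta$. As an element of $L^1$ it is a $C^1$ function of $(\zeta,a)$.

Divide the quadrant of the variables $(|y|,|z|)$ into squares of side $\eta$. Move the mass of $\mu$ over each square to the orbit $O_i$ of its center, and call the resulting measure $\mu^\eta$. Each $O_i$ is a product of spheres of radii at least $\eta/2$, and has codimension two. The measure $\mu^\eta$ has constant density $0\le\mu_i\le C\eta^2$ on $O_i$.

Let $I$ be the Newtonian potential of $\mu^\eta-\mu$. Let $\chi_1\in C_0^\infty(G_\zeta)$ be a fixed invariant cutoff equal to $1$ near $S$. The function
\[
T_\eta\mu=2\nabla\chi_1\cdot\nabla I+I\Delta\chi_1
\]
is linear in $\mu$, and $\|T_\eta\mu\|_{C^3}\le C\eta\|\mu\|_{L^1}$. Put $\nu=(\mu+T_\eta\mu)\circ\Phi_\zeta$. For small $\eta$, the map $(\zeta,a)\mapsto\Psi(\zeta,\nu)$ is $C^1$-close to the previous one, so it has a zero near $(\zeta^1,a^1)$. At this zero define
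\[
W=W_{\zeta,\nu}+\chi_1I .
\]
Then $-\Delta W=\mu^\eta$, and $W$ has the same Cauchy data on $F_\zeta$ as $W_{\zeta,\nu}$. By the maximum principle, $W$ is at least the harmonic function with the same boundary values. That function is $C^1$-close to $\tau_1H$, which gives the lower bounds.

We claim that $\tau'=\kappa_\zeta^{1/p}$ is a regular value of $W$. Outside a small neighborhood of $\supp\nu_0$, the function $W$ is $C^1$-close to $W_0$, so Lemma \ref{lem:W}(c) applies. Inside that neighborhood, $W_{\zeta,\nu}<2\tau/3$.

Let $N_i$ be the potential of the unit density on $O_i$, and let $d_i$ be the distance to $O_i$. Then $N_i\le C(1+\log_+(1/d_i))$ and $|\nabla N_i|\le C/d_i$. Also $|\nabla N_i|\ge c/d_i$ for $d_i\le\eta^2$, and $N_i=+\infty$ on $O_i$. If $x$ lies over the $i$th square, summing over the other squares gives
\[
I(x)=\mu_iN_i(x)+o(1),\qquad\nabla I(x)=\mu_i\nabla N_i(x)+O(1)\qquad(\eta\to0).
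\]
So $W(x)=\tau'$ forces $\mu_i\log(1/d_i)\ge c$. Then $d_i\le e^{-c/\eta^2}$, and
\[
\mu_i|\nabla N_i|\ge\frac c{d_i\log(1/d_i)}\to\infty .
\]
Hence $\nabla W(x)\ne0$, which proves the claim.

Let $\Omega=\overline{A_\zeta}\cup\{W<\tau'\}$. This is a smooth open set whose closure avoids $\partial D$ and $\supp\mu^\eta$. By the minimum principle, each component of $\{W<\tau'\}$ reaches $F_\zeta$. So $\Omega$ is connected.
\end{proof}

\section{Minimality on the Nehari manifold}

We now write $A,F,v,\kappa,\tau$ for $A_\zeta,F_\zeta,v_\zeta,\kappa_\zeta,\kappa_\zeta^{1/p}$, and $s$ for the distance to the new $F$. We take the perturbation in Proposition \ref{prop:exact} to be negligible in terms of $\sigma$, $R$ and $t$. Extend $v$ by $0$ outside $A$. Extend $W$ by $0$ in $A$ and by $\tau$ outside $\Omega$. Then $w=v-W$ belongs to the Nehari manifold of $\cJ$, and
\begin{equation}\label{lower}
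|w|\ge c_R\tau s\quad\text{in }\Omega\cap\{r\ge r_0/4\}.
\end{equation}
In this section, $o(1)$ denotes a quantity that tends to zero when first $t\to0$ and then $R\to0$, with $\sigma$ fixed.

Extend $v|_A$ to an invariant function $\bar v$ on $B_{1+R}$ that is negative off $\overline A$ and $C^2$ off $\Sigma$. Near $\Sigma$ we do this by extending the remainder in \eqref{vexp}. For $r\ge r_0/4$ we arrange that $\|\bar v\|_{C^2}\le C_R$.

\begin{lemma}\label{lem:angle}
There is an invariant function $\vartheta:B_{1+R}\setminus\Sigma\to[0,\pi/2)$, locally Lipschitz and smooth off $F$, such that $\omega=\cos\vartheta$ and $\theta=\sin\vartheta$ satisfy
\begin{gather}
\omega|\nabla v|=\sqrt{2\kappa},\qquad\theta|\nabla v|=|\nabla W|\qquad\text{on }F,\label{match}\\
|\omega\Lambda/t-1|\le C\sigma,\qquad r|\nabla\vartheta|+rs|\nabla^2\vartheta|\le C\sigma\omega\qquad\text{for }r\le r_0,\label{in}\\
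\omega+|\nabla\vartheta|+s|\nabla^2\vartheta|\le C_R\sqrt\kappa\qquad\text{for }r\ge r_0/4 .\label{out}
\end{gather}
For small $\sigma$, the function $\Xi=\omega\bar v/\sqrt\kappa$ satisfies the hypotheses of Proposition \ref{prop:robust}. For $r\ge r_0/4$ its $C^{1,1}$ norm is at most $C_R$.
\end{lemma}

\begin{proof}
On $F$ define $\tan\vartheta=|\nabla W|/\sqrt{2\kappa}$, which gives \eqref{match}. For the unperturbed configuration of Section 4, \eqref{gradv} says that
\[
\cos\vartheta=(1+\lambda)^{-1},\qquad\lambda=(1+e)r^\sigma/t .
\]
Extend $e$ off $F$ by interpolating in the latitude between the two sheets, and define $\vartheta$ by the same formula. Since $0\le\lambda\,d\vartheta/d\lambda\le\cos\vartheta$ and $r|\nabla\log\lambda|\le C\sigma$, the bounds of orders zero and one in \eqref{in} hold for $r\le2r_0$.

Away from $\Sigma$, extend $\omega/\sqrt\kappa=\sqrt2/|\nabla v|$ as a positive function with Lipschitz norm at most $C_R$, and join the two extensions. The perturbation changes $\vartheta|_F$ by a negligible amount in the scale-invariant $C^1$ norm. We add an extension of this change and take the positive part. Finally we mollify at a scale comparable to a small multiple of $s$. This keeps the values on $F$ and the first order bounds, and gives the second order bounds.

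Up to a negligible constant factor, $\Xi$ is the product of $\omega\Lambda/t$ and $\bar v/(m\Lambda)$. By \eqref{P} and \eqref{vexp}, the second factor satisfies \eqref{close} with $C\sigma$ in place of $\eps_0$. It is also $O(s)$, which compensates for the factor $1/s$ in $\nabla^2\omega$. So \eqref{in} gives \eqref{close} for $\Xi$. The last assertion follows from \eqref{out} in the same way.
\end{proof}

\begin{lemma}\label{lem:trace}
For $\phi\in H^1_0(B_{1+R})$ and measurable $S\subset B_{1+R}$,
\[
\int_S\frac{|\phi|}r\le C_R\|\nabla\phi\|_{L^2}\Big(\int_S\frac sr\Big)^{1/2}.
\]
If $S\subset\{r<r_0/2\}$, the constant depends only on $N$.
\end{lemma}

\begin{proof}
Cover the layer $\{s<cr\}$ by boxes in normal coordinates, of size $\rho$ comparable to $r$. On each normal segment in such a box,
\[
|S|^2\le C\int_Ss,\qquad\sup\phi^2\le C\rho\int\big(|\nabla\phi|^2+\phi^2/\rho^2\big).
\]
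The Cauchy--Schwarz inequality then bounds the contribution of the layer by $C(\int|\nabla\phi|^2+\phi^2/r^2)^{1/2}(\int_Ss/r)^{1/2}$. Outside the layer $s/r\ge c$, and the same bound is immediate. Conclude with Hardy's inequality $\int\phi^2/r^2\le C\int|\nabla\phi|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
By \cite{JP}, $\cJ$ has a minimizer on its Nehari manifold. Let $w'=v_1-W'$ be any minimizer, written in terms of its positive and negative parts. We show that $w'=w$.

\smallskip
\emph{Step 1: normalization.} Since $\int|\nabla W|^2=\tau\int_F|\nabla W|\le C_R\tau$, we have
\[
\Big(\frac12-\frac1p\Big)\int v_1^p\le\cJ(w')\le\cJ(w)=\Big(\frac12-\frac1p\Big)\int V^p+o(1).
\]
By \eqref{conv}, $v_1\to V$ in $H^1$.

Let $\Theta$ be Lipschitz with $\Theta(0)=0$. Small variations $v_1+\eps\Theta(v_1)$ do not change the positivity set, so minimality gives $\int\nabla v_1\cdot\nabla\Theta(v_1)=\int v_1^{p-1}\Theta(v_1)$. Moser iteration then gives $v_1\le C$.

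Choose $\lambda=1+o(1)$ so that $v'=\lambda v_1$ satisfies
\begin{equation}\label{orth}
\int v^{p-1}\psi=0,\qquad\psi=v'-v .
\end{equation}
Since $w'$ lies on the Nehari manifold, $\cJ(v'-W')\le\cJ(w')\le\cJ(w)$. Put $A'=\{v'>0\}$. As $V>0$ in $B_1$, we have $|B_1\setminus A'|=o(1)$.

\smallskip
\emph{Step 2: splitting the energy.} Define
\[
h=\theta v-W,\qquad h'=\theta v'-W',\qquad\phi=h'-h\in H^1_0(\Omega),\qquad f=\omega v'/\sqrt\kappa,
\]
and let $\cP=\int|\nabla\phi|^2$. The IMS localization formula reads
\[
|\nabla v'|^2=|\nabla(\theta v')|^2+|\nabla(\omega v')|^2-|\nabla\vartheta|^2v'^2 .
\]
It gives
\[
\cJ(v'-W')=\frac12\int|\nabla h'|^2+\kappa E(f;\Omega)-\frac12\int|\nabla\vartheta|^2v'^2-\frac1p\int v'^p,
\]
and likewise for $w$. By \eqref{match}, $h$ is $C^1$ across $F\setminus\Sigma$. It is harmonic in $\Omega\setminus\overline A$, so $\int\nabla h\cdot\nabla\phi=-\int_A\phi\,\Delta(\theta v)$. In $A$ we have $\phi=\theta\psi-W'$ and
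\[
\theta\Delta(\theta v)+\omega\Delta(\omega v)+|\nabla\vartheta|^2v+v^{p-1}=0 .
\]
Subtract the two energies and use \eqref{excess}. The terms linear in $\psi$ cancel, leaving
\begin{equation}\label{split}
0\ge\cJ(v'-W')-\cJ(w)=\frac12\cP+\kappa\cX(f)-\frac12\int|\nabla\vartheta|^2\psi^2+\int_AW'\Delta(\theta v)-\mathcal R,
\end{equation}
where
\[
\mathcal R=\int\Big[\frac1p(v'^p-v^p)-v^{p-1}\psi\Big]\le\frac{p-1}2\int\max(v,v')^{p-2}\psi^2 .
\]

Call $\{r<r_0/2\}$ the inner region and its complement the outer region. Let $\mathcal E$ be $\kappa$ times the part of $\cD(f)$ that comes from the inner region. We have $\theta|\psi|=|h'_+-h_+|\le|\phi|$ and $\omega\psi=\sqrt\kappa(f-\Xi_+)$. Therefore, by Hardy's inequality and \eqref{out},
\begin{equation}\label{psi}
\int_{\rm inner}\frac{\psi^2}{r^2}\le C\cP+\mathcal E,\qquad|\psi|\le(1+o(1))|\phi|\ \text{ in the outer region}.
\end{equation}

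On the symmetric difference $A\triangle A'$ we have $|\phi|=|h|+|h'|$. Let $S$ be the outer part of $A\triangle A'$. By \eqref{lower}, $|\phi|\ge c_R\tau s$ on $S$. Lemma \ref{lem:trace} then gives $\int_Ss\le C_R\tau^{-2}\cP$ and $\int_S|\phi|\le C_R\tau^{-1}\cP$. Since $\kappa=\tau^p$ and $p>2$,
\begin{equation}\label{S}
\kappa\int_S(s+|\phi|)=o(1)\cP .
\end{equation}

\smallskip
\emph{Step 3: the one-phase part.} We claim that
\begin{equation}\label{X}
\kappa\cX(f)\ge\delta_0\mathcal E-o(1)\cP .
\end{equation}
In the outer region, $|1-\frac12|\nabla\Xi|^2|\le C_Rs$ and $|\Delta\Xi|\le C_R$, and $f\le C_R|\phi|$ outside $A$. By \eqref{S}, the outer parts of the second and third terms of $\kappa\cX(f)$ are $o(1)\cP$. So
\[
\kappa\cX(f)\ge\kappa\cX_{\rm inner}(f)+\tfrac12\kappa\cG(f)-o(1)\cP,
\]
where $\cG(f)$ is the integral of $|\nabla(f-\Xi)|^2$ over $\{f>0\}\cap\{r_0/2<r<r_0\}$.

To apply Proposition \ref{prop:robust} we must cut off $f$. Let $\eta=1$ for $r\le r_0/2$ and $\eta=0$ for $r\ge3r_0/4$, with $0\le\eta\le1$. In the annulus $\{r_0/2<r<r_0\}$, the function $b=\omega/(\theta\sqrt\kappa)$ has Lipschitz norm at most $C_R$. There we set
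\[
\hat f=f-b(W'-W)_+,\qquad\tilde f=\big(\Xi+\eta(\hat f-\Xi)\big)_+ .
\]
In the inner region we set $\tilde f=f$. The two definitions agree on $\{r=r_0/2\}$, because $\hat f_+=f$.

In the annulus, $\hat f-\Xi=b\phi$ on $A$, and $\tilde f\le f$ outside $A$. Also $\{\tilde f>0\}\triangle A\subset S$ there. So the annular parts of the second and third terms of $\kappa\cX(\tilde f)$ are again $o(1)\cP$.

On $\{\tilde f>0\}\cap A'$ we have $\tilde f-\Xi=\eta(f-\Xi)$ and $|f-\Xi|\le C_R(|\phi|+s\chi_S)$. On $\{\tilde f>0\}\setminus A'$, which lies in $A$, we have $\tilde f-\Xi=\eta b\phi$. Hence
\[
\kappa\cG(\tilde f)\le(1+\delta_0)\kappa\cG(f)+o(1)\cP .
\]
Proposition \ref{prop:robust}, applied to $\tilde f$, gives
\[
\kappa\cX_{\rm inner}(f)+\big(\tfrac12-\delta_0\big)\kappa\cG(\tilde f)\ge\delta_0\mathcal E-o(1)\cP .
\]
Since $(\frac12-\delta_0)(1+\delta_0)<\frac12$, this proves \eqref{X}.

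\smallskip
\emph{Step 4: the remaining terms.} By \eqref{in}, \eqref{out} and \eqref{psi},
\[
\int|\nabla\vartheta|^2\psi^2\le(C\sigma^2+o(1))(\cP+\mathcal E).
\]

Next, $\Delta(\theta v)=-\theta v^{p-1}+2\nabla\theta\cdot\nabla v+v\Delta\theta$ in $A$. There $W'$ vanishes outside $A\setminus A'$, and on $A\setminus A'$ we have $W'+\theta v=|\phi|$. Thus
\[
\int_AW'\theta v^{p-1}\le C\int_{A\setminus A'}\phi^2=o(1)\cP .
\]
In the inner region $|\nabla v|+v/s\le C\sqrt\kappa/\omega$, so \eqref{in} gives $|2\nabla\theta\cdot\nabla v+v\Delta\theta|\le C\sigma\sqrt\kappa/r$. In the outer region the same expression is at most $C_R\kappa$. By Lemma \ref{lem:trace} and \eqref{S},
\[
\Big|\int_AW'\Delta(\theta v)\Big|\le C\sigma(\cP\mathcal E)^{1/2}+o(1)\cP .
\]

The functions $\max(v,v')^{p-2}$ are bounded and converge to $V^{p-2}$ in $L^{N/2}$. By \eqref{psi}, the inner region contributes at most $Cr_0^2(\cP+\mathcal E)$ to $\mathcal R$. Hence
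\[
\mathcal R\le\frac{p-1}2\int V^{p-2}\phi^2+o(1)(\cP+\mathcal E).
\]

Finally, $\phi=\theta\psi=(1+o(1))\psi$ on the outer part of $A\cap A'$, and the rest of $B_{1+R}$ has measure $o(1)$. So \eqref{orth} and \eqref{psi} give
\[
\Big(\int V^{p-1}\phi\Big)^2=o(1)(\cP+\mathcal E).
\]

\smallskip
\emph{Step 5: conclusion.} Insert these estimates and \eqref{X} into \eqref{split}, and use \eqref{LE}. We obtain
\[
0\ge\big(\min(c_0/2,\delta_0)-C\sigma-o(1)\big)(\cP+\mathcal E).
\]
Choose $\sigma$, then $R$, then $t$ so small that the first factor is positive. Then $\cP=\mathcal E=0$. By \eqref{psi}, $v'=v$, and then $W'=W$. Both $v_1$ and $v=\lambda v_1$ satisfy the Nehari identity, so $\lambda=1$ and $w'=w$.

Thus $w$ is the only minimizer, and after rescaling it is the mountain pass solution. Its free boundary $F$ is $C^2$ off $\Sigma$, so the points of $F\setminus\Sigma$ are regular by fact (c) of Section 2. At each point of $\Sigma$ the tangent cone of $\{w>0\}$ is $\Gamma\times\R^{N-7}$, which is not a half space. So the singular set is exactly $\Sigma$.
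\end{proof}

\section{Appendix: conical points}

We state the linear results used above. They belong to Kondrat'ev's theory \cite{KMR}, in the $L^q$ form of \cite{MP}.

Fix $q>N$. On a cone in $\R^7$ with smooth cross section, or on its boundary, let $K^k_a$ be the space with norm
\[
\Big(\sum_{j\in\mathbb Z}\big\|2^{-ja}f(2^j\cdot)\big\|^q_{W^{k,q}(\{1<r<4\})}\Big)^{1/q}.
\]
On the sets $A$, $F$ and $G$ we consider only invariant functions. We use this norm in the variable $X$ near $\Sigma$, after straightening the boundary, and the usual $W^{k,q}$ norm elsewhere. Smooth functions vanishing near $\Sigma$ are dense. The $K^3_a$ norm controls $r^{j-a}|\nabla^jf|$ for $j\le2$. On $A$, $F$ and $G$, the inclusion $K^{k'}_{a'}\subset K^k_a$ is compact when $k'>k$ and $a'>a$.

Call $a$ an \emph{exponent} of a dilation invariant Dirichlet or Robin problem for $\Delta$ on a cone if the problem has a nonzero homogeneous solution whose degree has real part $a$. The exponents form a discrete set.

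\begin{theorem}
Let $k\ge2$, and suppose that $a<a'$ are not exponents.
\begin{enumerate}
\item[(a)] On the cone, the boundary problem is an isomorphism from $K^k_a$ onto the product of $K^{k-2}_{a-2}$ and the corresponding trace space. For the Dirichlet problem, if the data belong to the spaces for both $a$ and $a'$, then the two solutions differ by a sum of homogeneous solutions with degrees in $(a,a')$.
\item[(b)] On a bounded domain, an elliptic boundary problem whose coefficients differ from those of the model by relative errors $O^*(r^\sigma)$ is Fredholm between the same spaces. Its solutions have the expansion in \textup{(a)} near the vertex, provided that $a'<a_1+\sigma$ for every exponent $a_1\in(a,a')$.
\end{enumerate}
\end{theorem}

Since $U>0$ in $\Gamma$, there is $\alpha\in(0,1)$ such that the only Dirichlet exponent of $\Gamma$ in $(-6,1+\alpha]$ is $1$, and the corresponding solutions are the multiples of $U$. Each component of $\R^7\setminus\overline\Gamma$ is strictly smaller than a half space. After decreasing $\alpha$, it has no Dirichlet exponent in $[-6,1+\alpha]$. Part (a) now gives the statements about $K^2_{1+\alpha}$ and $K^2_{-1}+K^2_{1+\alpha}$ in the proof of Lemma \ref{lem:v}.

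The space $H^1_0$ corresponds to the weight $a=-5/2$. By part (b), a Dirichlet problem that is uniquely solvable in $H^1_0$ is therefore uniquely solvable in $K^3_{1+\beta}(G)$. On $A$ the same holds after adding one function asymptotic to $U$, and by \eqref{vexp} we may take that function to be $v$. The zeroth order term $(p-1)v^{p-2}$ is a compact perturbation on functions that vanish on $F$. These are the isomorphisms used in Section 5.

\end{document}
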